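# A short proof that randomly twisted hypercubes have optimal diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Dikstein, Gross and Zhukovskii proved that the random duplicube has diameter $n/\log_2 n+O(n/\log^2 n)$ with probability $1-o(2^{-n})$. We give a half-page proof consisting of two union bounds. A second short argument allows arbitrary dependence between subcubes and reduces the error term to $O(\sqrt n)$. An appendix gives short proofs of their theorems on expansion, spectrum and asymmetry.

## 1. Introduction

Logarithms are to base 2, and $n$ is sufficiently large.

### The model

A *$k$-cube* is a set of $2^k$ vertices of $V=\{0,1\}^n$ obtained by fixing the last $n-k$ coordinates. It splits into two $(k-1)$-cubes, its *halves*. A *twisted hypercube* $G$ is obtained by joining the halves of every $k$-cube, $1\le k\le n$, by a perfect matching. The edges of these matchings are the *$k$-edges*, or edges of *generation* $k$. We write $\eta_k(v)$ for the other end of the $k$-edge at $v$. We identify each cube with the connected graph it induces.

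We call $G$ a *random twisted hypercube* if, in every cube, the matching between the halves is uniform conditionally on the two graphs induced on the halves. No other independence is assumed. This covers the models of [1, 2, 4].

The *random duplicube* is the case in which all $k$-cubes use the same matching. Take independent uniform permutations $\sigma_{k-1}$ of $\{0,1\}^{k-1}$, and let the $k$-edges be

$$(x,0,z)\sim(\sigma_{k-1}(x),1,z),\qquad x\in\{0,1\}^{k-1},\ z\in\{0,1\}^{n-k}.$$

Since $G$ is $n$-regular, a ball of radius $r$ has at most $2n^r$ vertices. Hence $\operatorname{diam}G\ge (n-1)/\log n$ always, and only upper bounds need proof.

### Previous results

The following upper bounds were known to hold with high probability.

| Authors | Model | Diameter |
|---|---|---|
| Dudek, Pérez-Giménez, Prałat, Qi, West, Zhu [4] | all matchings independent | $\frac n{\log n}+O\big(\frac n{\log^2n}\big)$ |
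| Benjamini, Dikstein, Gross, Zhukovskii [2] | duplicube | $\frac n{\log n}+O\big(\frac n{\log^2n}\big)$ |
| the same [2] | general | $O\big(\frac{n\log\log\log n}{\log\log n}\big)$ |
| Aragão, Collares, Dahia, Marciano [1] | general | $\frac n{\log n}+O\big(\frac{n\log\log n}{\log^2n}\big)$ |

Both results of [2] have failure probability $o(2^{-n})$. The duplicube proof in [2] adapts that of [4]. It exposes the permutations along a breadth-first search and tracks collisions through two phases of growth, the second using a Chernoff bound.

The simplest previous proof we know of is that of [1]. It combines a deterministic bound on the size of balls, a hitting estimate in every dimension between $n/\log^2n$ and $n$, and an iterative routing procedure with a separate final phase. It loses a factor $\log\log n$ in the error term, so it does not recover the duplicube theorem in full.

### What is new

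Our main contribution is a simpler proof of the duplicube theorem at full strength.

**Theorem 1.** *With probability $1-2^{-\Omega(n^2)}$, the random duplicube has diameter $n/\log n+O(n/\log^2n)$.*

Section 2 is the entire proof. The idea is to show that *all* small sets with distinct prefixes expand by a factor $\Omega(n)$. This follows from a union bound over fixed sets, as in Pinsker's construction of expanders [7]. No exploration process, concentration inequality or routing procedure is needed. The idea of counting prefixes comes from [2]. Joining two large balls by a random edge is the standard last step [2, 3].

A different argument improves every bound in the table. In particular, it implies both diameter theorems of [2].

**Theorem 2.** *With probability $1-O(4^{-n})$, a random twisted hypercube has diameter $n/\log n+O(\sqrt n)$. The implied constants are absolute.*

## 2. Proof of Theorem 1

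If $f$ is a uniform bijection between two sets of size $M$, and $A,T$ are fixed subsets of its domain and range, then

$$\mathbb P\big(f(A)\subseteq T\big)=\prod_{i=0}^{|A|-1}\frac{|T|-i}{M-i}\le\Big(\frac{|T|}{M}\Big)^{|A|}.\tag{1}$$

Let $G'$ be $G$ without its $n$-edges, and put

$$L=n2^{n/2},\qquad q=\lceil 3n/4\rceil,\qquad d=\lfloor n/100\rfloor .$$

The *prefix* of a vertex consists of its first $q$ coordinates. A set of vertices is *scattered* if their prefixes are distinct.

**Lemma 3.** *In the random duplicube, with probability $1-2^{-\Omega(n^2)}$, the $G'$-neighbourhood of every scattered set $S$ with $1\le|S|\le L$ contains a scattered set of size $d|S|$.*

*Proof.* If not, there are a scattered set $S$ of size $s\le L$ and a set $T$ of $ds$ prefixes such that, for every $k$ with $q<k<n$,

$$\text{all vertices of }\eta_k(S)\text{ have their prefixes in }T.\tag{2}$$

Fix $S$, $T$ and $k$. At least $s/2$ vertices of $S$ have the same $k$-th coordinate. Their initial segments of length $k-1\ge q$ are distinct, and $\eta_k$ applies the same uniform permutation, $\sigma_{k-1}$ or $\sigma_{k-1}^{-1}$, to all these segments. By (1), the probability of (2) is at most

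$$(ds/2^q)^{s/2}\le (n^22^{-n/4})^{s/2}\le 2^{-ns/10}.$$

There are at least $n/5$ values of $k$, and their permutations are independent. So (2) holds for all of them with probability at most $2^{-n^2s/50}$. There are at most $2^{ns+qds}\le 2^{n^2s/100}$ pairs $(S,T)$ with $|S|=s$. The failure probability is therefore at most $\sum_{s\ge1}2^{-n^2s/100}$. ∎

**Lemma 4.** *Fix $r$. In any random twisted hypercube, the probability that all balls of radius $r$ in $G'$ have at least $L$ vertices, and yet $\operatorname{diam}G>2r+2$, is at most $4^ne^{-2n^2}$.*

*Proof.* Condition on a graph $G'$ with this property, and take $u,v$ in opposite halves. By (1), the probability that no $n$-edge joins their balls is at most $(1-L/2^{n-1})^L\le e^{-2n^2}$. There are at most $4^n$ pairs. If none fails, vertices in opposite halves are within distance $2r+1$. For two vertices in the same half, first cross an $n$-edge. ∎

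Now let

$$r=\Big\lceil\frac{\log L}{\log d}\Big\rceil=\frac{n}{2\log n}+O\Big(\frac n{\log^2n}\Big),$$

so that $d^{r-1}<L\le d^r$. Applying Lemma 3 $r$ times, starting from a single vertex, shows that every ball of radius $r$ in $G'$ has at least $d^r\ge L$ vertices. By Lemma 4, $\operatorname{diam}G\le 2r+2$ with probability $1-2^{-\Omega(n^2)}$. This proves Theorem 1. ∎

## 3. Arbitrary dependence: proof of Theorem 2

We keep Lemma 4 and obtain large balls from a subgraph of large girth. Put

$$g=\lceil\sqrt n\,\rceil,\qquad t=\lfloor g/\log n\rfloor,\qquad\text{so that } n^t\le 2^g.$$

Call a $k$-edge *bad* if it lies on a cycle of length at most $2t$ inside its own $k$-cube. Let $H$ be $G$ with the bad edges deleted. In any cycle of length at most $2t$, an edge of highest generation is bad. Hence $H$ has girth greater than $2t$. (Cycles are also classified by their highest generation in [2], in the study of the spectrum.)

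**Lemma 5.** *With probability at least $1-4^{-n}$, every vertex meets at most $8g$ bad edges.*

*Proof.* Fix $v$ and $k>4g$, and condition on the two halves of the $k$-cube containing $v$. Traverse a cycle in this cube from $v$, starting with the $k$-edge. The cycle is determined by its sequence of generations, and there are at most $n^{2t}\le2^{2g}$ sequences of length at most $2t$ that start with $k$.

Fix a sequence and follow it from $v$, revealing $k$-edges as they are used. For the walk to be a cycle, its last $k$-step must use a new edge. That step must also land on one prescribed vertex, the one from which the remaining steps lead to $v$. This has probability at most $1/(2^{k-1}-2t)\le2^{-3g}$. So the $k$-edge at $v$ is bad with conditional probability at most $2^{-g}$.

The conditioning determines which edges at $v$ of generation below $k$ are bad. Therefore any $4g$ specified edges at $v$, all of generation above $4g$, are simultaneously bad with probability at most $2^{-4g^2}\le2^{-4n}$. Take a union bound over the $2^n$ vertices and at most $2^n$ sets of generations. ∎

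Let $a=\lfloor n^t/4\rfloor$. On the event of Lemma 5, $H$ has minimum degree at least $n-9g$ inside each cube of dimension at least $n-g$. By the girth bound, non-backtracking walks of length $t$ in $H$ from a given vertex have distinct endpoints. So every ball of radius $t$ inside such a cube has size at least

$$(n-10g)^t\ge n^t(1-10gt/n)\ge n^t/2\ge 2a.\tag{3}$$

We now use the last few generations to multiply these sizes. Let $m$ be the least integer with $a^m\ge L$. Since $\log a\sim\sqrt n$, we have $m\sim\sqrt n/2$, and in particular $m\le g$. Fix $v$. For $1\le i\le m$, let $B_i$ be the ball of radius $i(t+1)$ about $v$ inside its $(n-m+i-1)$-cube. We show that $|B_i|\ge2a^i$. The case $i=1$ follows from (3).

For $i<m$, put $k=n-m+i$ and $s=a^i$, so that $n^2\le s<L$. Condition only on the two halves of the $k$-cube containing $v$. They determine $B_i$. If $|B_i|\ge2s$, choose $2s$ of its vertices and reveal their images under $\eta_k$ one at a time. Call an image *crowded* if it is within distance $2t$ of an earlier image, measured inside the half containing the images. Given the earlier images, this has probability at most

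$$\frac{2s\cdot 2n^{2t}}{2^{k-1}-2s}\le\frac{4L\cdot2^{2g}}{2^{n-g}-2L}\le\frac18 .$$

So the probability that at least $s$ images are crowded is at most $2^{2s}8^{-s}\le2^{-n^2}$. If fewer are crowded, then $s$ of the images have pairwise disjoint balls of radius $t$ in their half. These balls lie in $B_{i+1}$, so on the event of Lemma 5, (3) gives $|B_{i+1}|\ge s\cdot2a=2a^{i+1}$.

Take a union bound over $v$ and $i$. With probability $1-O(4^{-n})$, every ball of radius $r=m(t+1)$ in $G'$ has at least $L$ vertices. Finally,

$$(m-1)(t\log n-3)\le(m-1)\log a<\log L=n/2+\log n,$$

so $r=(m-1)t+t+m\le n/(2\log n)+O(\sqrt n)$. Lemma 4 completes the proof. ∎

## Appendix. The other theorems of [2]

Nothing below is needed for the diameter. Here $G$ is any random twisted hypercube and $N=2^n$.

### A. The semicircle law

**Theorem 6.** *If $A_G$ is the adjacency matrix of $G$, the empirical eigenvalue distribution of $A_G/\sqrt n$ converges weakly, in probability, to the semicircle law on $[-2,2]$.*

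*Proof.* Work on the event of Lemma 5. For fixed $j$ and large $n$, every ball of radius $j$ in $H$ is a tree. So there are no closed walks of length $j$ if $j$ is odd. If $j$ is even, the distance from the start of such a walk traces one of $C_{j/2}$ Dyck paths, where $C_{j/2}$ is the Catalan number. Each outward step has between $n-8g-1$ and $n$ choices, and each inward step is forced. Thus the spectral moments of $A_H/\sqrt n$ converge to those of the semicircle law, which is determined by its moments.

The Hoffman–Wielandt inequality [5] states that $\sum_i(\lambda_i(A)-\lambda_i(B))^2\le\operatorname{tr}\big((A-B)^2\big)$ for real symmetric matrices with eigenvalues in decreasing order. It gives

$$\frac1N\sum_i\Big(\frac{\lambda_i(A_G)-\lambda_i(A_H)}{\sqrt n}\Big)^2\le\frac{8g}n\to0,$$

so $A_G/\sqrt n$ has the same limiting distribution. ∎

### B. Vertex expansion

Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$.

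**Theorem 7.** *With probability $1-o(4^{-n})$, every $S\subseteq V$ satisfies $|\partial S|\ge\min(|S|,N-|S|)/700$. In particular, if $|S|\le\theta N$ with $\theta<1$, then $|\partial S|\ge(1-\theta)|S|/700$.*

*Proof.* Following an idea used in [6], we partition $V$ into small connected pieces, here the 5-cubes. Let $U$ be a union of $u\ge1$ of them, with $p=32u/N\le1/2$. One half of $V$ contains $w\ge16u$ vertices of $U$, and $U$ has density at most $p$ in the other half.

A $w$-set has at most $9^{w/10}(10/9)^w\le2^{w/2}$ subsets of size at most $w/10$. By (1), the probability that at most $w/10$ of the $n$-edges leave $U$ is therefore at most

$$2^{w/2}p^{0.9w}\le p^{0.4w}\le p^{6u}.$$

There are at most $(e/p)^u\le p^{-3u}$ choices of $U$, and

$$\sum_{1\le u\le N/64}(32u/N)^{3u}\le n(32n/N)^3+\sum_{u>n}8^{-u}=o(4^{-n}).$$

Taking complements, we may assume that at least $\min(|U|,N-|U|)/20$ of the $n$-edges leave each union $U$ of 5-cubes.

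Given $S$, let $U$ be the union of the 5-cubes meeting it. Since cubes are connected, $|U\setminus S|\le32|\partial S|$. An $n$-edge leaving $U$ starts in $U\setminus S$ or ends in $\partial S$, so there are at most $33|\partial S|$ such edges. Hence $\min(|S|,N-|S|)\le(20\cdot33+32)|\partial S|\le700|\partial S|$. ∎

### C. Asymmetry

**Theorem 8.** *With probability $1-2^{-\Omega(n^3)}$, $G$ has no non-trivial automorphism.*

*Proof.* As in [2], we use *matching cuts*: non-constant red/blue colourings in which each vertex has at most one neighbour of the other colour. The two colourings of a cube by its halves are the *standard* matching cuts.

We claim that a $k$-cube has at most $2k$ matching cuts, that each has colour classes of equal size, and that in each of them every vertex has exactly one neighbour of the other colour. This is vacuous for $k=0$. If one half is entirely red, the other is monochromatic too. Otherwise, by connectivity, some blue vertex would have a red neighbour in each half. The same holds with the colours exchanged, so a non-standard cut restricts to a matching cut of both halves. By induction, every vertex already has a neighbour of the other colour in its own half, so the $k$-edges join equal colours. The cut is thus determined by its restriction to one half, and the claim follows.

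It also follows from (1) that a $k$-cube has a non-standard cut with probability at most $4k^22^{-2^{k-2}}$. Let $h=\lceil3\log n\rceil$. With probability $1-2^{-\Omega(n^3)}$, no cube of dimension above $h$ has one. Then, by downward induction, every automorphism maps $k$-cubes to $k$-cubes for all $k\ge h$. Hence it commutes with $\eta_k$ for all $k>h$.

Now condition only on $G'$. Call a non-identity permutation $\varphi$ of $V$ a *candidate* if it commutes with $\eta_k$ for all $h<k<n$. By correcting coordinates from the top down, these $\eta_k$ can take any vertex into any $h$-cube of its half. This has two consequences.

- A candidate is determined by its values on one $h$-cube in each half. So there are at most $N^{2^{h+1}}\le2^{4n^4}$ candidates.
- A candidate moves a vertex in every $h$-cube of some half. So it moves at least $2^{n-1-h}>8n^5$ vertices.

Fix a candidate and repeat the following $n^5$ times. Choose $x\ne\varphi(x)$ such that the $n$-edges at $x$ and $\varphi(x)$ are unrevealed, and reveal them in that order. Each round rules out at most eight later choices of $x$, so this is possible. The equation $\eta_n(\varphi(x))=\varphi(\eta_n(x))$ requires either that $\eta_n(x)=\varphi(x)$, or that the second edge is new and has a prescribed endpoint. Its conditional probability is at most $2/(2^{n-1}-2n^5)\le1/2$. So the probability that any candidate commutes with $\eta_n$ is at most $2^{4n^4-n^5}$. ∎
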